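\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathsf{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{{\bf Periodic points of the modular equations for Ramanujan's cubic continued fraction and other Hauptmoduln}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all periodic points, and all of their periods, for the modular equation of any degree $n\ge 2$ of Ramanujan's cubic continued fraction $c(\tau)$. Akkarapakam and Morton found the periodic points for $n=2,3$. When $\gcd(n,6)>1$, each periodic point other than a cusp value generates an explicit ring class field over $\Q$. We then classify the periodic points for every modular equation of every Hauptmodul on a group commensurable with $SL_2(\Z)$, congruence or not. Either all points are periodic, or the non-cuspidal periodic points are the CM values satisfying certain $p$-adic conditions at finitely many split primes. We also settle the four conjectures in the second paper of Akkarapakam and Morton on $c(\tau)$.
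\end{abstract}

\section{Introduction.}

A series of papers by Morton and Akkarapakam shows that the periodic points of several algebraic functions are special values of modular functions, and that they generate class fields \cite{akm0,akm1,akm3,akm2,mor}. The functions come from particular modular equations of degree $2$, $3$ or $5$, and each is treated by its own resultant computations. Our aim is to treat all degrees and all Hauptmoduln. \medskip

The starting point is Ramanujan's cubic continued fraction
$$c(\tau)=\frac{q^{1/3}}{1+}\ \frac{q+q^2}{1+}\ \frac{q^2+q^4}{1+}\cdots=\frac{\eta(\tau)\eta^3(6\tau)}{\eta(2\tau)\eta^3(3\tau)},\quad q=e^{2\pi i\tau},$$
on the upper half-plane $\HH$, together with
$$s(\tau)=\frac{\eta^4(\tau)\eta^2(6\tau)}{\eta^2(2\tau)\eta^4(3\tau)},\quad s^2(\tau)=1-8c^3(\tau).$$
The \emph{modular equation of degree $n$} of a modular function $\varphi$ is the irreducible polynomial $\Phi_n(x,y)$ with $\Phi_n(\varphi(\tau),\varphi(n\tau))=0$. A point $\xi$ \emph{has period $m$} for a polynomial $\Phi$ if there is a chain $\xi=\xi_0,\xi_1,\dots,\xi_m=\xi$ in which every $(\xi_i,\xi_{i+1})$ lies on the curve $\Phi=0$ in $\PP^1(\C)\times\PP^1(\C)$. For $c$ and $s$, allowing $\xi_i=\infty$ does not change the periods of finite points (Section 4).

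The periodic points of $\Phi_3$ for $2c(\tau)$ were found in \cite{akm1}. The main results of \cite{akm2}, Theorems 1.1 and 1.4 there, give the periodic points of
$$k(x,y)=-xy^2+x^2+y^2+3x\quad\text{and}\quad g_1(x,y)=x^2+xy^2-2y,$$
which are the equations $\Phi_2$ for $-s(\tau)$ and $2c(\tau)$. Our first theorem covers every degree. For a negative discriminant $D=d_Kf^2$, we write $h(D)$ for the class number and $\Omega_f$ for the ring class field of conductor $f$ over $K=\Q(\sqrt D)$. Let $\omega=e^{2\pi i/3}$.

\begin{thm}\label{thm:c}
Let $\Phi_n$ be the modular equation of degree $n\ge2$ for $2c(\tau)$. If $\gcd(n,6)=1$, every point has period $2$. Suppose that $\gcd(n,6)>1$.
\begin{enumerate}[(a)]
\item The periodic points in $\C$ are $0,1,-2$; the numbers $\omega^{\pm1},-2\omega^{\pm1}$, if $3\nmid n$; and the values $2c(\tau)$ for which $\tau\in\HH$ satisfies an equation
\begin{equation}\label{eq:c}
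6A\tau^2+B\tau+3C=0,\quad \gcd(A,B,C)=\gcd(B,n,6)=1.
\end{equation}
\item If \eqref{eq:c} holds, $2c(\tau)$ is an algebraic integer which generates over $\Q$ the ring class field of discriminant $D=B^2-72AC$. It has period $m$ if and only if
$$n^m=X^2-BXY+18ACY^2$$
for integers $X,Y$ with $\gcd(X,6)=1$, and with $\gcd(X,Y)=1$ if $m=1$.
\item If $\gcd(D,n,6)=1$, the values in (b) of discriminant $D$ are the roots of exactly $\nu_2\nu_3/2$ monic irreducible polynomials over $\Q$, each of degree $2h(D)$, where
$$\nu_2=\begin{cases}1+\left(\frac D2\right),&2\nmid f,\\ 2,&2\mid f,\end{cases}\qquad
\nu_3=\begin{cases}1+\left(\frac D3\right),&3\nmid D,\\ 0,&3\,\|\,D,\\ 4+\left(\frac{D/9}3\right),&9\mid D.\end{cases}$$
\end{enumerate}
\end{thm}

The functions $2c(3\tau)$ and $-s(\tau)$ are Hauptmoduln for $\Gamma_0(18)$ and $\Gamma_0(12)$; see \cite{ckp} and \cite[Section 3]{akm2}. We deduce Theorem \ref{thm:c} from a result for $\Gamma_0(N)$. A quadratic $\tau\in\HH$ satisfies a unique equation
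$$NA\tau^2+B\tau+C=0,\quad A>0,\quad \gcd(A,B,C)=1.$$
We call $[A,B,C]$ its \emph{triple} and $D=B^2-4NAC=d_Kf^2$ its \emph{discriminant} at level $N$. Put $\theta=NA\tau$. The order $\OO=\Z[\theta]$ has discriminant $D$.

\begin{thm}\label{thm:N}
Let $\varphi$ be a Hauptmodul for $\Gamma_0(N)$ with rational Fourier coefficients and its pole at a cusp. Let $n\ge2$, $\tau\in\HH$ and $\xi=\varphi(\tau)$.
\begin{enumerate}[(a)]
\item If $\tau$ is quadratic, $\xi$ has period $m$ for $\Phi_n$ if and only if there are integers $X,Y$ with
\begin{equation}\label{eq:norm}
n^m=X^2-BXY+NACY^2,\quad \gcd(X,N)=1,
\end{equation}
and with $\gcd(X,Y)=1$ if $m=1$. For other $\tau$, the value $\xi$ has period $m$ if and only if $m\ge2$, $\gcd(n,N)=1$ and $n^m$ is a square.
\item Let $\gcd(n,N)>1$. Then $\xi$ is periodic if and only if $\tau$ is quadratic and $\gcd(B,n,N)=1$. In that case $\Q(\xi)=\Omega_f$.
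\item Suppose that every prime factor of $n$ divides $N$, and that $\xi$ is periodic. Put
$$\mathfrak n=\prod_{p\mid n}(p\OO+\theta\OO)^{v_p(n)},\qquad \sigma=\left(\frac{\Omega_f/K}{\mathfrak n}\right).$$
Then $\Phi_n(\xi,\xi^\sigma)=0$, and the periods of $\xi$ are the multiples of the order of $\sigma$.
\end{enumerate}
\end{thm}

Our main theorem removes the restriction on the group. Let $\Gamma\subset GL_2^+(\Q)$ be any group which is commensurable with $SL_2(\Z)$ modulo scalars, and let $\varphi$ be a Hauptmodul for $\Gamma$. For any $G\in GL_2^+(\Q)$, let $\Phi_G$ be the irreducible relation between $\varphi(\tau)$ and $\varphi(G\tau)$, and consider the semigroup
$$\Sigma=\bigcup_{m\ge1}(\Gamma G\Gamma)^m.$$
Call a matrix $M$ \emph{hyperbolic at $p$} if $|\tr M|_p^2>|\det M|_p$. It then has an attracting fixed point $M^+$ and a repelling fixed point $M^-$ in $\PP^1(\Q_p)$. Let $S$ be the finite set of primes at which every element of $\Sigma$ is hyperbolic. Let $\Lambda^+$ and $\Lambda^-$ be the closures of the orbits $\Sigma G^+$ and $\Sigma^{-1}G^-$ in $\prod_{p\in S}\PP^1(\Q_p)$.

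\begin{thm}\label{thm:gen}
\begin{enumerate}[(a)]
\item If $S$ is empty, all points of $\PP^1(\C)$ have a common period for $\Phi_G$.
\item Suppose that $S$ is not empty. The sets $\Lambda^\pm$ are open and closed. For $\tau\in\HH$, the value $\varphi(\tau)$ is periodic if and only if $K=\Q(\tau)$ is quadratic and there are embeddings $\iota_p:K\to\Q_p$, $p\in S$, with
\begin{equation}\label{eq:local}
(\iota_p\tau)_{p\in S}\in\Lambda^+,\qquad(\iota_p\bar\tau)_{p\in S}\in\Lambda^-.
\end{equation}
The fields $K$ which occur are exactly the imaginary quadratic fields in which all primes of $S$ split.
\item There is an integer $e\ge1$, depending only on $\Gamma$ and $G$, such that each periodic point in (b) has period $eh$, where $h$ is the class number of the multiplier ring of $\Z\tau+\Z$.
\item If $G\tau=n\tau$ with $n\ge 2$ an integer, then $G^+=0$, $G^-=\infty$, and $S$ consists of the primes $p\mid n$ for which $\Sigma\cdot0$ is not dense in $\PP^1(\Q_p)$.
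\end{enumerate}
\end{thm}

In (d), the sets $\Sigma\cdot0$ and $\Sigma^{-1}\cdot\infty$ are unions of cusps of $\Gamma$. Thus the action of $\Phi_n$ on the finitely many cusp values determines all of its periodic points. No congruence condition on $\Gamma$ is needed, so the theorem applies, for instance, to $c(\tau)^{1/j}$ for every $j\ge1$. In this generality we do not give a formula for the minimal period. \medskip

Finally, we return to $k(x,y)$. Let $\mathcal P$ be its set of periodic points other than $0,-1,3,\infty$. Each $\xi\in\mathcal P$ is a value $-s(\tau)$, and its discriminant means that of $\tau$ at level $12$.

\begin{thm}\label{thm:conj}
Let $\xi\in\mathcal P$ have discriminant $D=d_Kf^2$, so that $\Q(\xi)=\Omega_f$.
\begin{enumerate}[(a)]
\item $\upsilon(\xi)=\dfrac{(\xi-1)(\xi-3)}{(\xi+1)(\xi+3)}$ is the fourth power of a unit of $\Omega_f$.
\item The minimal polynomial of $\xi$ has constant term $3^{h(D)}$ if and only if $3\nmid f$. In that case $3$ is not inert in $K$.
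\item One of the square roots of $9(1-\xi^2)/(9-\xi^2)$ is conjugate to $\xi$ over $\Q$ if and only if $3\nmid f$.
\end{enumerate}
\end{thm}

Parts (a) and (b) prove Conjectures 4 and 2 of \cite{akm2}. Part (c) shows that Conjecture 3 holds precisely when $3\nmid f$. Conjecture 1 is Proposition \ref{prop:real} below. \medskip

That isolated fixed points of modular correspondences in $\HH$ are CM points goes back to Kronecker and Hurwitz. The $p$-adic dynamics of Hecke correspondences is studied in \cite{gk,hmr}. The fields of definition of CM points on $X_0(N)$ are also known, from work of Chen and Yui \cite{cy}, Clark \cite{cl}, and Clark and Saia \cite{cs}. Proposition \ref{prop:field} only puts this theory in the form we need. For Theorem \ref{thm:gen} we borrow two ideas from the theory of matrix semigroups: simultaneously proximal elements, as in Abels, Margulis and Soifer \cite{ams}, and the invariant control set of an open semigroup, as in the work of San Martin and Tonelli \cite{smt} on real Lie groups. \medskip

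Section 2 expresses periodicity in terms of double cosets. Theorems \ref{thm:N}, \ref{thm:c} and \ref{thm:conj} are proved in Sections 3, 4 and 5. Section 6, which uses only Lemma \ref{lem:fix}, contains the proof of Theorem \ref{thm:gen}.

\section{Identities for double cosets.}

Put $\HH^*=\HH\cup\PP^1(\Q)$.

\begin{lem}\label{lem:fix}
Let $\varphi$ be a Hauptmodul for $\Gamma$, and let $\tau\in\HH^*$. Then $\varphi(\tau)$ has period $m$ for $\Phi_G$ if and only if some element of $(\Gamma G\Gamma)^m$ fixes $\tau$.
\end{lem}

\begin{proof}
The map $z\mapsto(\varphi(z),\varphi(Gz))$ sends the compact Riemann surface $(\Gamma\cap G^{-1}\Gamma G)\backslash\HH^*$ onto the curve $\Phi_G=0$. The fibers of $\varphi$ are the $\Gamma$-orbits, so the successors of $\varphi(z)$ are the values $\varphi(Mz)$ with $M\in\Gamma G\Gamma$. Now iterate.
\end{proof}

Let $\Delta(l)$ be the set of integer matrices $\mat abcd$ of determinant $l$ with $N\mid c$ and $\gcd(d,N)=1$. Let $\Delta^*(l)$ be the subset of primitive matrices. It is standard \cite[Lemma 4.5.2]{mi} that
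\begin{equation}\label{eq:dc}
\Delta^*(l)=\Gamma_0(N)\mat l001\Gamma_0(N),\qquad
\Delta(l)=\bigcup_{\substack{e^2\mid l\\ \gcd(e,N)=1}}e\,\Delta^*(l/e^2).
\end{equation}
The next lemma is the set-theoretic form of the Hecke relations.

\begin{lem}\label{lem:power}
For $m\ge2$ we have $\Delta^*(n)^m=\Delta(n^m)$.
\end{lem}

\begin{proof}
The left side is a union of double cosets contained in the right side. A product of primitive matrices with coprime determinants is primitive. Hence \eqref{eq:dc} gives $\Delta^*(l)\Delta^*(l')=\Delta^*(ll')$ for coprime $l,l'$, and likewise for $\Delta$. We may therefore take $n=p^v$. If $p\mid N$, the right side is a single double coset and we are done.

Let $p\nmid N$. Say that $t$ \emph{occurs at step $m$} if $\Delta^*(n)^m$ contains a scalar multiple of $\Delta^*(p^t)$. We need every $t\equiv mv\pmod 2$ with $0\le t\le mv$ to occur. The identity
$$\mat1{p^j}0{p^v}\mat{p^l}001=\mat{p^l}{p^j}0{p^v},\quad 0\le j\le\min(l,v),$$
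shows that if $l$ occurs at step $m$, then $v+l-2j$ occurs at step $m+1$. Taking $l=v$ settles step $2$. To obtain $t$ at step $m+1\ge3$, take $l=|t-v|$ and $j=\max(0,v-t)$.
\end{proof}

\section{Values $\varphi(\tau)$ as periodic points for $\Phi_n(x,y)$.}

Let $\varphi$ be as in Theorem \ref{thm:N}, and let $\tau$ have triple $[A,B,C]$. Comparing $c\tau^2+(d-a)\tau-b=0$ with the equation of $\tau$, we see that the integer matrices with $N\mid c$ and eigenvector $(\tau,1)^t$ are
\begin{equation}\label{eq:M}
\mat{X-BY}{-CY}{NAY}{X},\quad X,Y\in\Z.
\end{equation}
The eigenvalue is $X+Y\theta$, and the determinant is its norm $X^2-BXY+NACY^2$. In particular, $\OO$ is the ring of common multipliers of the lattices
$$L=\Z\tau+\Z\ \subset\ L'=\Z\tau+\tfrac1N\Z.$$

Define the \emph{type} of $\tau$ to be $(D,\ B\bmod 2N,\ m_1,\ m_2)$, where $m_1=\gcd(N,B,A)$ and $m_2=\gcd(N,B,C)$. We use the following result of Gross, Kohnen and Zagier \cite[Section I.1]{gkz}. The types of discriminant $D$ are the tuples $(D,\rho,m_1,m_2)$ with
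\begin{equation}\label{eq:types}
\rho^2\equiv D \ (\mathrm{mod}\ 4N),\quad m_1m_2=\gcd\Big(N,\rho,\frac{\rho^2-D}{4N}\Big),\quad\gcd(m_1,m_2)=1,
\end{equation}
and the points of each type form exactly $h(D)$ orbits under $\Gamma_0(N)$.

\begin{prop}\label{prop:field}
We have $K(\varphi(\tau))=\Omega_f$. The conjugates of $\varphi(\tau)$ over $K$ are the values of $\varphi$ at the points of the same type as $\tau$. The degree of $\varphi(\tau)$ over $\Q$ is $2h(D)$ if $N\nmid B$, and $h(D)$ if $N\mid B$.
\end{prop}

\begin{proof}
The function $\varphi$ is an isomorphism $X_0(N)\to\PP^1$ over $\Q$, and $\tau$ represents $(\C/L,L'/L)$. By the main theorem of complex multiplication \cite[Thm. 5.4]{sh}, an automorphism of $\C/K$ inducing the Artin symbol of a finite idele $x$ takes the point $(L,L')$ to $(x^{-1}L,x^{-1}L')$. These pairs are homothetic exactly when $x\in K^\times\widehat\OO^\times$. Thus $K(\varphi(\tau))=\Omega_f$.

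This action preserves types. Indeed, the multiplier rings of $L'$ and $L$ have discriminants $D/m_1^2$ and $D/m_2^2$, and their intersection has discriminant $D$. Also $B\bmod 2N$ is determined by the condition that $\theta=(\sqrt D-B)/2$ annihilates $L'/L$. The $h(D)$ conjugates therefore exhaust the type. Finally, $\overline{\varphi(\tau)}=\varphi(-\bar\tau)$, and $-\bar\tau$ has triple $[A,-B,C]$. This has the type of $\tau$ if and only if $N\mid B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
(a) By Lemmas \ref{lem:fix} and \ref{lem:power}, $m\ge2$ is a period exactly when an element of $\Delta(n^m)$ fixes $\tau$. For $m=1$ the element must also be primitive. If $\tau$ is not quadratic, only scalars fix it. Otherwise use \eqref{eq:M}. Since $\gcd(NA,B,C)$ divides $N$, that matrix has content $\gcd(X,Y)$ when $\gcd(X,N)=1$. \medskip

(b) By (a), a periodic $\xi$ requires a quadratic $\tau$. A prime dividing $B$, $n$ and $N$ would divide $X$ in \eqref{eq:norm}, so $\gcd(B,n,N)=1$ is necessary.

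Conversely, assume this condition, and let $p\mid\gcd(n,N)$. From $\theta^2+B\theta+NAC=0$ we get $p\OO=\mathfrak p\bar{\mathfrak p}$, where $\mathfrak p=p\OO+\theta\OO$ is invertible and differs from $\bar{\mathfrak p}$. Let $\alpha=X+Y\theta$ have norm $n^m$. Any prime dividing $X$ and $N$ divides $n$. Hence
\begin{equation}\label{eq:alpha}
\gcd(X,N)=1\iff\alpha\notin\mathfrak p\ \text{ for all }p\mid\gcd(n,N).
\end{equation}
Put $\mathfrak n=\prod_{p\mid\gcd(n,N)}\mathfrak p^{v_p(n)}$, and let $n'$ be the largest divisor of $n$ prime to $N$. For $m=2h(D)$ we have $\bar{\mathfrak n}^m=(\beta)$, and $\alpha=n'^{\,m/2}\beta$ solves \eqref{eq:norm}. So $\xi$ is periodic. Since $N\nmid B$, Proposition \ref{prop:field} gives $\Q(\xi)=\Omega_f$. \medskip

(c) Now $n'=1$. By \eqref{eq:alpha}, the solutions of \eqref{eq:norm} are the generators of $\bar{\mathfrak n}^m$, and $\gcd(X,Y)=1$ is automatic. This gives the periods.

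For $p\mid n$ we have $\OO\otimes\Z_p=\Z_p\times\Z_p$, where the first factor belongs to $\mathfrak p$ and $\theta$ is a unit in the second. As $\theta L'\subset L$, the lattices $L$ and $L'$ differ at $p$ only in the first factor. Hence $\mathfrak n^{-1}L'/L$ is cyclic of order $nN$. After a homothety, there is a $z\in\HH$ with $L=\Z z+\Z$ and $\mathfrak n^{-1}L'=\Z z+\frac1{nN}\Z$. Intermediate lattices are determined by their index, so
$$L'=\Z z+\tfrac1N\Z,\qquad\mathfrak n^{-1}L=\Z z+\tfrac1n\Z.$$
Thus $\xi=\varphi(z)$. The value $\xi^\sigma$ belongs to $(\mathfrak n^{-1}L,\mathfrak n^{-1}L')$, so it equals $\varphi(nz)$.
\end{proof}

\section{Results for $c(\tau)$.}

We first deal with the cusps. A cusp $x/y$ of $\Gamma_0(N)$, in lowest terms, is classified by $N'=\gcd(y,N)$ and the unit $xy/N'$ modulo $e=\gcd(N',N/N')$.

\begin{lem}\label{lem:cusp}
If $e\le3$, the value of $\varphi$ at this cusp has period $m$ for $\Phi_n$ if and only if $n^m\equiv1\pmod e$. The cycle can then be chosen among cusps with the same $N'$.
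\end{lem}

\begin{proof}
Suppose $\mat abcd\in\Delta(n^m)$ has eigenvector $(x,y)^t$, with eigenvalue $\lambda\in\Z$. Its rows give $a\equiv\lambda\pmod{N'}$ and $d\equiv\lambda\pmod{N/N'}$. Hence $n^m\equiv d^2\equiv1\pmod e$.

Conversely, let $\gcd(n,e)=1$. Write $n=n_1n_2$, where $n_2$ is the largest divisor of $n$ prime to $N'$. Then $n_1$ is prime to $N/N'$, so the cusp has a representative $x/(N'n_1)$ with $\gcd(x,nN)=1$. Multiplying by $n$ gives $xn_2/N'$. This keeps $N'$ and multiplies the unit $xn_1$ by $n_2/n_1\equiv n\pmod e$.
\end{proof}

The cusp values below follow from the $\eta$-products and the translation formulas in \cite[Prop. 2.5, Cor. 2.6]{akm2}.
$$\begin{array}{c|cccccc}
N'\ \ (N=18)&1&2&9&18&3&6\\ \hline
2c(3\tau)&1&-2&\infty&0&\omega^{\pm1}&-2\omega^{\pm1}\\[6pt]
N'\ \ (N=12)&1&4&3&12&2&6\\ \hline
-s(\tau)&0&3&\infty&-1&-3&1
\end{array}$$
In the first four columns $e=1$. In the last two, $e=3$ for $N=18$ and $e=2$ for $N=12$. The lemma shows that cycles through finite points never need to pass through $\infty$. For $-s(\tau)$, the periodic finite cusp values are $0,-1,3$, together with $1,-3$ when $n$ is odd.

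\begin{proof}[Proof of Theorem \ref{thm:c}]
The functions $2c(\tau)$ and $2c(3\tau)$ have the same modular equations. If $A>0$, equation \eqref{eq:c} says that $\tau/3$ has triple $[A,B,C]$ at level $18$. So Theorem \ref{thm:N} and Lemma \ref{lem:cusp} give the first assertion, (a) and (b), apart from integrality. This follows from the integrality of $j(\tau)$ and the identity
$$j(\tau)=\frac{(x+2)^3(x^3+6x^2+228x+8)^3}{x(x+8)^3(x-1)^6},\quad x=8c^3(\tau),$$
recorded in the proof of \cite[Thm. 3.12]{akm2}.

For (c), complex conjugation pairs off the types of discriminant $D$, so we must show that there are $\nu_2\nu_3$ of them. By \eqref{eq:types}, their number is a product of two local counts. At $2$ we count $\rho\bmod4$ with $\rho^2\equiv D\pmod8$, with weight two if $2\mid\rho$ and $\rho^2\equiv D\pmod{16}$. This gives $\nu_2$. At $3$ we count $\rho\bmod9$ with $\rho^2\equiv D\pmod9$, with weight two if $3\mid\rho$ and $\rho^2\equiv D\pmod{27}$. This gives $\nu_3$.
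\end{proof}

\noindent{\bf Example.} For $D=-23,-63,-135,-207$, part (c) gives $2,3,4,5$ polynomials, in agreement with the tables for $g_1(x,y)$ in \cite{akm2}. Now take $n=6$. A non-cuspidal fixed point needs $24=(2X-BY)^2-DY^2$ with $D\equiv1\pmod{24}$, so $D=-23$. The two conjugacy classes of this discriminant have triples $[1,11,2]$ and $[1,7,1]$. For the first, $(X,Y)=(5,1)$ is a solution. For the second, all solutions have $X=\pm3$ or $\pm4$. Thus $\Phi_6$ has exactly six non-cuspidal fixed points, and the other six points of discriminant $-23$ have minimal period $3$. So the minimal period is not determined by the discriminant.

\section{Results for $s(\tau)$ and $k(x,y)$.}

In this section $N=12$, $n=2$ and $\varphi=-s$, so the points of $\mathcal P$ are those with $B$ odd. Put $t(x)=(3-x)/(x+1)$. We use the identities
$$(x+1)^2(y+1)^2k(t(x),t(y))=16k(y,x),\qquad x^2y^2k\Big(\frac{-3}x,\frac{-3}y\Big)=9k(x,y)$$
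from \cite{akm2}. The involutions $t$ and $x\mapsto-3/x$ permute the cusp values, so they preserve $\mathcal P$. The points of $\mathcal P$ are algebraic integers, since $s^2=1-8c^3$. It follows that they all divide $3$. Note that $k(x,y)=0$ can be written in either of the forms
\begin{equation}\label{eq:k}
y^2=\frac{x(x+3)}{x-1},\qquad x(y+3)(y-1)=(x+y)^2.
\end{equation}

\begin{lem}\label{lem:unit}
If $x\in\mathcal P$ and $y$ follows $x$ in a cycle, then $y/x$ and $t(x)/x$ are units.
\end{lem}

\begin{proof}
Only valuations $v$ above $3$ matter, and $0\le v(x)\le v(3)$. If $v(x)>0$, then $v(x\pm1)=0$ and $v(x\pm3)\ge v(x)$. Hence $v(y)\ge v(x)$ and $v(t(x))\ge v(x)$. The same inequalities are trivial if $v(x)=0$. They are equalities because the cycle closes and $t$ is an involution.
\end{proof}

As in \cite{akm2}, let $w=(a+\sqrt{-d})/2$, with $-d\equiv1\pmod 8$ and $8\mid a^2+d$. By \cite[Thm. 1.1]{akm2}, $s(w/2)\in\mathcal P$, and also $s(w/6)\in\mathcal P$ if $3$ divides the norm $\Nm(w)$.

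\begin{lem}\label{lem:disc}
These points have discriminants $-9d$ and $-d$, respectively.
\end{lem}

\begin{proof}
Suppose $s(\tau_0)=-s(\tau)\in\mathcal P$. Then $\tau_0$ and $\tau$ are $\Gamma_0(6)$-equivalent, since $s^2$ is a Hauptmodul for $\Gamma_0(6)$. As $B$ is odd, $\tau$ has triple $[2A,B,C]$ at level $6$. So $D$ is the discriminant of $\tau_0$ at level $6$. At that level, the triples of $w/2$ and $w/6$ are $[1,-3a,3\Nm(w)/2]$ and $[1,-a,\Nm(w)/6]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
(a) Put $x=t(\xi)\in\mathcal P$. By Theorem \ref{thm:N}(c), $x$ begins a cycle $x,y,z,\dots$ in $\Q(x)=\Q(\xi)$. Direct substitution and \eqref{eq:k} give
$$\upsilon(\xi)=\upsilon(t(x))=\frac{x(x-1)}{x+3}=\frac{x^2}{y^2},\qquad z^2(y-1)^2=y(y+3)(y-1)=\frac yx(x+y)^2.$$
Therefore
$$\upsilon(\xi)=\left(\frac{x+y}{z(y-1)}\right)^4,$$
and this is a unit by Lemma \ref{lem:unit}. \medskip

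(b) The Fricke involution $\tau\mapsto-1/(12\tau)$ acts on $\varphi$ by a linear fractional map. It exchanges the cusp values $-1\leftrightarrow0$ and $3\leftrightarrow\infty$, so this map is
$$\psi(x)=\frac{3(x+1)}{x-3}=\frac{-3}{t(x)}.$$
Norms from $\Omega_f$ to $\Q$ are positive, so Lemma \ref{lem:unit} yields
\begin{equation}\label{eq:NN}
\Nm(\xi)\,\Nm(\psi(\xi))=3^{2h(D)}.
\end{equation}
The involution takes $[A,B,C]$ to $[C,-B,A]$. It thus changes the sign of $B$ and exchanges $m_1$ and $m_2$. Since $B$ is odd and $D=B^2-48AC$, we have $m_1m_2=3$ if $3\mid f$, and $m_1m_2=1$ otherwise.

If $3\nmid f$, Proposition \ref{prop:field} shows that $\psi(\xi)$ is conjugate to $\bar\xi$, and so to $\xi$. Then $\Nm(\xi)=3^{h(D)}$ by \eqref{eq:NN}. Also $D\equiv B^2\pmod3$, so $3$ is not inert.

If $3\mid f$, then $D$ determines $B$ up to sign modulo $24$. Hence there are two conjugacy classes over $\Q$ of discriminant $D$, and $\psi$ exchanges them. Write $D=-9d$. One class contains $s(w/2)$, by Lemma \ref{lem:disc}. By \cite[Prop. 3.4]{akm2}, this number is a unit times $3^b$ with $b>1/2$, so its norm exceeds $3^{h(D)}$. By \eqref{eq:NN}, the norm in the other class is less than $3^{h(D)}$. \medskip

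(c) Let $x$ be a conjugate of $\xi$ with $k(x,\xi)=0$, as provided by Theorem \ref{thm:N}(c). Then
$$\xi^2-1=\frac{(x+1)^2}{x-1},\qquad \xi^2-9=\frac{(x-3)^2}{x-1},$$
so the two square roots are $\pm\psi(x)$. If $3\nmid f$, we have seen that $\psi(x)$ is conjugate to $x$. If $3\mid f$, then $\Nm(\pm\psi(x))\ne\Nm(x)$ by (b) and \eqref{eq:NN}.
\end{proof}

\noindent{\bf Remark.} Conjecture 4 of \cite{akm2} is the case $\xi=s(w/2)$ of (a). Conjecture 3 asks whether one of $\pm3r(\tau)$ is conjugate to $s(\tau)$ for $\tau=w/6$ and $(w+3)/6$, where $r^2=(1-s^2)/(9-s^2)$. Part (c) and Lemma \ref{lem:disc} answer this. The failure for $3\mid f$ is already implicit in \cite[Thm. 4.3]{akm2}. The remaining conjecture is close to the results of \cite{cy}.

\begin{prop}\label{prop:real}
If $-d=d_Kf^2$, then $\Q(s(w))$ is the real subfield of $\Omega_{12f}$.
\end{prop}

\begin{proof}
The triple of $w$ at level $12$ is $[1,-12a,12\Nm(w)]$, of discriminant $-144d$. By Proposition \ref{prop:field}, $\Q(s(w))$ has index $2$ in $\Omega_{12f}$. It is real because $e^{2\pi iw}$ is real.
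\end{proof}

\section{Determining all periodic points for an arbitrary Hauptmodul.}

We now prove Theorem \ref{thm:gen}. By Lemma \ref{lem:fix}, the task is to find the fixed points of elements of $\Sigma$. The genus plays no further part, so the argument applies to the correspondence $\Gamma G\Gamma$ on a modular curve of any genus. \medskip

We may assume that $\Gamma$ contains the rational scalars. It contains a normal subgroup of finite index in $SL_2(\Z)$, whose closure in $SL_2(\widehat\Z)$ is open. Intersecting with a suitable $\Gamma(N)$, we obtain a normal subgroup $\Gamma'$ of finite index in $SL_2(\Z)$, contained in $\Gamma$, whose closure is
$$U=\prod_pU_p,\qquad U_p=\{u\in SL_2(\Z_p):u\equiv1\ (\mathrm{mod}\ N)\}.$$

We need some elementary facts about $M\in GL_2(\Q_p)$. Being hyperbolic is an open and closed condition. If $M$ is hyperbolic, its eigenvalues lie in $\Q_p$ and have different absolute values. Then $M^\pm$ depend continuously on $M$, and $M^ix\to M^+$ for $x\ne M^-$. If $M$ is not hyperbolic, $M^2/\det M$ has integral trace and lies in a compact subgroup of $SL_2(\Q_p)$. Then $M^{i!}\to1$ in $PGL_2(\Q_p)$.

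Let $T\supset S$ be the set of primes for which $\Sigma$ is unbounded in $PGL_2(\Q_p)$. It is finite, since $\Gamma$ is finitely generated modulo scalars. No element of $\Sigma$ is hyperbolic at a prime outside $T$. Let $\overline\Sigma$ be the closure of $\Sigma$ in $\prod_{p\in T}PGL_2(\Q_p)$. The image of $U$ is open and $\Gamma'\Sigma=\Sigma$, so $\overline\Sigma=U\Sigma$. In particular, the projections of $\overline\Sigma$ to subproducts are closed. For $J\subset T$ put $\PP_J=\prod_{p\in J}\PP^1(\Q_p)$.

\begin{lem}\label{lem:delta}
Some $\delta\in\Sigma$ is hyperbolic at every prime of $T$.
\end{lem}

\begin{proof}
We may assume $T=\{p_1,\dots,p_r\}$ with $r\ge1$. Let $\|M\|_p$ be the largest absolute value of an entry of $M$. For given $M_1,\dots,M_r$, the function $\tr(u_1M_1\cdots u_rM_r)$ is multilinear in the $u_i$. At suitable matrix units its absolute value is $\prod\|M_i\|_p$. Since $U_p$ spans $M_2(\Q_p)$, there is an $\epsilon_p>0$, independent of the $M_i$, such that some $u_i\in U_p$ satisfy
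$$\frac{|\tr(u_1M_1\cdots u_rM_r)|_p^2}{|\det(u_1M_1\cdots u_rM_r)|_p}\ \ge\ \epsilon_p\prod_{i=1}^r\frac{\|M_i\|_p^2}{|\det M_i|_p}.$$
Every factor in the product is at least $1$. Choose $M_i\in\Sigma$ so that its factor at $p_i$ exceeds $1/\epsilon_{p_i}$. Then the right side exceeds $1$ for all $p\in T$. Finally, approximate each $u_i$ by an element of $\Gamma'$, simultaneously for $p\in T$.
\end{proof}

\begin{lem}\label{lem:min}
For $J\subset T$ there is a smallest nonempty $\overline\Sigma$-stable subset $\Lambda_J$ of $\PP_J$. It is open and closed, and it is the projection of $\Lambda_T$. If $\sigma\in\Sigma$ is hyperbolic at all primes of $J$, then $\Lambda_J=\overline\Sigma\sigma^+$, and this is the closure of $\Sigma\sigma^+$.
\end{lem}

\begin{proof}
The orbits of $U$ on $\PP_J$ are open. So for any $y\in\PP_J$, the set $\overline\Sigma y=U\Sigma y$ is open and closed, and is the closure of $\Sigma y$. Being open, it contains a point $y'$ which differs from $\sigma^-$ in every coordinate. It then contains $\sigma^+=\lim\sigma^iy'$, and hence $\overline\Sigma\sigma^+$. Taking $\sigma=\delta$ gives the existence of $\Lambda_J$ and the statement on projections.
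\end{proof}

In particular, $\Lambda^+=\Lambda_S$. The next lemma shows that the other primes impose no condition, either separately or jointly.

\begin{lem}\label{lem:prod}
We have $\Lambda_T=\Lambda^+\times\PP_{T\setminus S}$.
\end{lem}

\begin{proof}
Fix $p\in T\setminus S$ and an element $\sigma\in\Sigma$ which is not hyperbolic at $p$. Let $J$ be the set of primes of $T$ at which $\sigma$ is not hyperbolic, and let $H$ be the projection of $\overline\Sigma$ to these primes. Then $H$ contains $\sigma^{-1}=\lim\sigma^{i!-1}$. Write $\sigma=\gamma G\sigma'$ with $\gamma\in\Gamma$ and $\sigma'\in\Sigma\cup\Gamma$. We find that $G^{-1}=\sigma'\sigma^{-1}\gamma\in H$. Thus $H$ contains $\Sigma^{-1}$, and being the closure of $\Sigma$, it is a group. The complement of $\Lambda_J$ is therefore stable too, which forces $\Lambda_J=\PP_J$.

So every $x\in\PP_J$ extends to a point $(x,y)\in\Lambda_T$. As $\Lambda_T$ is open, we can take $y$ to differ from $\sigma^-$ at every prime of $T\setminus J$. Then
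$$(x,\sigma^+)=\lim_{i\to\infty}\sigma^{i!}(x,y)\in\Lambda_T\quad\text{for all }x\in\PP_J.$$
Consider the points of $\Lambda_T$ which stay in $\Lambda_T$ under every change of their $p$-th coordinate. We have just shown that such points exist. They form a $\overline\Sigma$-stable set, which must be all of $\Lambda_T$. This holds for each $p\in T\setminus S$.
\end{proof}

Replacing $G$ by $G^{-1}$ replaces $\Sigma$ by $\Sigma^{-1}$ and leaves $S$ and $T$ unchanged. So the last two lemmas have counterparts for $\Lambda^-$. If $S$ is empty, we regard $\Lambda^\pm$ as one-point sets.

\begin{prop}\label{prop:P}
Let $a\in\Lambda^+$ and $b\in\Lambda^-$. Then $a_p\ne b_p$ for all $p\in S$. Moreover, there are $P\in\Sigma\cap SL_2(\Q)$ and $u\in U$ such that
$$(a_p,b_p)=(u_pP^+,u_pP^-)\ \text{ for }p\in S,\qquad P\in U_p\ \text{ for }p\notin S.$$
The matrix $P$ can be taken from a finite set independent of $a$ and $b$.
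\end{prop}

\begin{proof}
Fix $z\in\PP_{T\setminus S}$. By Lemmas \ref{lem:min} and \ref{lem:prod}, there are $\sigma_1,\sigma_2\in\overline\Sigma$ with
$$\sigma_1\delta^+=(a,z),\qquad\sigma_2^{-1}\delta^-=(b,z).$$
Put $M_i=\sigma_1\delta^i\sigma_2\in\overline\Sigma$. At a given $p\in T$, choose matrices representing $\sigma_1,\sigma_2$, and scale $\delta$ to have eigenvalues $1$ and $\mu$ with $|\mu|_p<1$. Then
$$M_i=W+\mu^iW',\qquad\det M_i=\mu^i\det(\sigma_1\sigma_2),$$
where $W,W'$ do not depend on $i$, and $W$ has rank one, image $\sigma_1\delta^+$ and kernel $\sigma_2^{-1}\delta^-$.

If this image and kernel coincide, then $\tr W=0$ and $\tr M_i=O(\mu^i)$. So $M_i$ is not hyperbolic at $p$ for large $i$. This is what happens for $p\in T\setminus S$. It cannot happen for $p\in S$, where every element of $\overline\Sigma$ is hyperbolic. For $p\in S$ we therefore have $a_p\ne b_p$. Then $W$ has distinct eigenvalues, and $(M_i^+,M_i^-)\to(a_p,b_p)$.

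The group $SL_2(\Q_p)$ is transitive on pairs of distinct points, so the $U$-orbit of $(a,b)$ is open. Take $i$ large and approximate $M_i$ by $\sigma\in\Sigma$. Then $\sigma$ is hyperbolic only at the primes of $S$, and $(\sigma^+,\sigma^-)$ lies in that orbit. The matrix $\sigma^2/\det\sigma$ lies in a compact subgroup of $SL_2(\Q_p)$ for every $p\notin S$, and in $U_p$ for almost all $p$. A suitable power of it is the required $P$. Finally, the compact set $\Lambda^+\times\Lambda^-$ is a finite union of open $U$-orbits, and one $P$ serves for each.
\end{proof}

We still have to pass from $p$-adic to rational double cosets. For congruence groups this is strong approximation. In general it becomes possible after taking a power.

\begin{lem}\label{lem:noncong}
There is an $l'\ge1$, depending only on $\Gamma'$, with the following property. If $P,Q\in SL_2(\Q)$ and $Q\in U_pPU_p$ for all $p$, then $Q^{l'}\in(\Gamma'P\Gamma')^{l'}$.
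\end{lem}

\begin{proof}
Let $E$ be the completion of $SL_2(\Q)$ in the topology defined by the subgroups of finite index in $SL_2(\Z)$; see \cite[Section 1]{se}. The profinite completion of $SL_2(\Z)$ is an open subgroup of $E$. It contains the kernel $\mathcal C$ of the natural map from $E$ to $SL_2$ of the finite adeles. Let $V$ be the closure of $\Gamma'$ in $E$. Then $V$ is compact and open, it maps onto $U$, and $V\cap SL_2(\Q)=\Gamma'$. Hence $Q=\kappa R$ with $\kappa\in\mathcal C$ and $R\in VPV$.

The group $\mathcal C_1=\mathcal C\cap V$ is normal in $\mathcal C$, of some finite index $I$. Put $l'=(I!)^2$. Let $\phi$ be conjugation by $R$, and set $\mathcal C_{i+1}=\mathcal C_1\phi(\mathcal C_i)$. These normal subgroups of $\mathcal C$ increase with $i$, and
$$\mathcal C_iR^i=(\mathcal C_1R)^i\subset(VPV)^i.$$
Once two consecutive terms agree, the sequence is constant. So it is constant for $i\ge I$, and $\phi(\mathcal C_I)\subset\mathcal C_I$. Equality holds because both groups have the same index.

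Thus $\phi$ induces an automorphism of $\mathcal C/\mathcal C_I$, a group of order at most $I$, and $\phi^{I!}$ is trivial on it. In this group,
$$Q^{l'}R^{-l'}=\kappa\,\phi(\kappa)\cdots\phi^{l'-1}(\kappa)=\big(\kappa\,\phi(\kappa)\cdots\phi^{I!-1}(\kappa)\big)^{I!}=1.$$
Hence $Q^{l'}\in\mathcal C_{l'}R^{l'}\subset(VPV)^{l'}$. By density $V=\Gamma'(V\cap PVP^{-1})$, so $VPV=\Gamma'PV$ and $(VPV)^{l'}=(\Gamma'P)^{l'}V$. Intersecting with $SL_2(\Q)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
(a) If $S$ is empty, Proposition \ref{prop:P} gives $P\in\Sigma\cap SL_2(\Z)$. A power of $P$ lies in $\Gamma$, so some $(\Gamma G\Gamma)^m$ contains the identity. \medskip

(b), (c) The sets $\Lambda^\pm$ are open and closed by Lemma \ref{lem:min}. Suppose $\sigma\in\Sigma$ fixes $\tau\in\HH$. As $S$ is not empty, $\sigma$ is not a scalar. So $K=\Q(\tau)$ is quadratic and is generated by an eigenvalue of $\sigma$. For $p\in S$ the eigenvalues lie in $\Q_p$, and one of the two embeddings $K\to\Q_p$ takes $(\tau,\bar\tau)$ to $(\sigma^+,\sigma^-)$. Lemma \ref{lem:min} now gives \eqref{eq:local}.

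Conversely, assume \eqref{eq:local}. Apply Proposition \ref{prop:P} to $a=(\iota_p\tau)$ and $b=(\iota_p\bar\tau)$. Say $P\in(\Gamma G\Gamma)^{m_0}$, and write $|\tr P|_p=p^{e_p}$ for $p\in S$.

Let $\OO_\tau$ be the multiplier ring of $\Z\tau+\Z$, with class number $h$. Removing the primes of $S$ from its conductor gives an order $\OO'$, whose class number divides $h$. Let $\mathfrak p$ be the prime of $\OO'$ determined by $\iota_p$, and write
$$\prod_{p\in S}\mathfrak p^{e_ph}=\beta\OO',\qquad\alpha=\bar\beta/\beta.$$
Define $Q\in SL_2(\Q)$ by $Q(\tau,1)^t=\alpha(\tau,1)^t$. For $p\notin S$ we have $\alpha\in\OO_\tau\otimes\Z_p$, so $Q\in SL_2(\Z_p)$.

For $p\in S$ we have $|\iota_p\alpha|_p=p^{e_ph}$. So $u_p^{-1}Qu_p$ and $P^h$ have the same eigenvectors, and corresponding eigenvalues have the same absolute value. Hence
$$u_p^{-1}Qu_p\in Z_pP^h,$$
where $Z_p$ is the compact abelian group of elements of $SL_2(\Q_p)$ which commute with $P$ and have unit eigenvalues.

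Let $l$ be the least common multiple of $|SL_2(\Z/N\Z)|$ and the indices $[Z_p:Z_p\cap U_p]$ for $p\in S$. Then $Q^l\in U_pP^{hl}U_p$ for every prime $p$. By Lemma \ref{lem:noncong},
$$Q^{ll'}\in(\Gamma G\Gamma)^{m_0ll'h}.$$
Since $Q$ fixes $\tau$, the value $\varphi(\tau)$ has period $m_0ll'h$. The number $m_0ll'$ depends on $\tau$ only through $P$, which lies in a fixed finite set. A common multiple of these numbers serves as $e$ in (c).

If all primes of $S$ split in an imaginary quadratic field $K$, weak approximation gives a point $\tau\in K\cap\HH$ satisfying the open conditions \eqref{eq:local}. This finishes (b). \medskip

(d) The matrix $G$ is hyperbolic exactly at the primes $p\mid n$, where $G^+=0$ and $G^-=\infty$. For such $p$, the closure of $\Sigma\cdot0$ is $\Lambda_{\{p\}}$. If $p\notin S$, this is $\PP^1(\Q_p)$ by Lemma \ref{lem:prod}. If $p\in S$, it omits $\infty$ by Proposition \ref{prop:P}.
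\end{proof}

\noindent{\bf Example.} The Rogers--Ramanujan continued fraction $\mathsf R(\tau)$ is a Hauptmodul for $\Gamma(5)$. The orbit $\Gamma(5)\cdot0$ is dense in $\PP^1(\Q_p)$ for $p\ne5$. So if $5\nmid n$, every point is periodic for $\Phi_n$. If $5\mid n$, then
$$S=\{5\},\qquad\Lambda^+=5\Z_5,\qquad\Lambda^-=\PP^1(\Q_5)\setminus\Z_5,$$
since these two sets are the closures of $\Gamma(5)\cdot 0$ and $\Gamma(5)\cdot\infty$ and are stable under $G$ and $G^{-1}$, respectively. Thus the non-cuspidal periodic points are the values $\mathsf R(\tau)$ with
$$5A\tau^2+B\tau+5C=0,\qquad A,B,C\in\Z,\quad 5\nmid B.$$
This extends to every degree Morton's description \cite{mor} of the periodic points in degree $5$.

\end{document}
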